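\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\hc}{\mathfrak{h}_{\mathrm c}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\pho}{\mathrm{ph}}
\newcommand{\dGa}{\mathrm{d}\Gamma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that inclusive detectors in the massless Nelson model are projections}
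\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dybalski's construction of inclusive collision cross-sections in the massless Nelson model rests on a theorem stating that certain coincidence arrangements of particle detectors are orthogonal projections. We give a short, self-contained proof. The wave operator turns such an arrangement into a function of the particle momenta, and this function takes only the values zero and one. Convergence of the detectors follows from one elementary limit and the Cauchy--Schwarz inequality. The argument also determines the range of the projection exactly.
\end{abstract}

\section{Introduction}

No collision experiment can register photons of arbitrarily low energy. In quantum electrodynamics one therefore sums over the unobserved radiation, which leads to inclusive cross-sections \cite{BN37,YFS61}. A non-perturbative formulation of this idea was outlined in algebraic quantum field theory by Buchholz, Porrmann and Stein \cite{BPS91}, using the particle detectors of Araki and Haag \cite{AH67}. Dybalski \cite{Dy11} transferred it to the massless Nelson model, which describes an `electron' with position $x$, coupled to scalar `photons' with position $y$ and momentum $k$.

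The detectors of \cite{Dy11} are the limits, as $t\to\infty$, of
\begin{equation}\label{detectors}
C_t(f)=\e^{itH}f(x/t)\e^{-itH},\qquad
C_{g,t}(\chi)=\e^{itH}\dGa\big(g(k)\chi(y/t)g(k)\big)\e^{-itH}.
\end{equation}
Sharpening $f$ and $g$ gives operators $C^+_{S^+}$ and $C^+_{R^+}$, which respond to an electron with momentum in $S^+$ and to photons with momenta in $R^+$. Let $\De$ be the set of total energies of a configuration $S^+,R_1^+,\ldots,R_n^+$. The main result of that work \cite[Theorem~4.1]{Dy11} says that
\[
Q^+=\one_\De(H)C^+_{R_1^+}\cdots C^+_{R_n^+}C^+_{S^+}
\]
is an orthogonal projection on the space of scattering states, provided that the sets $R_j^+$ are disjoint and the photon energies in them exceed the diameter $|\De|$ of $\De$. It also says that in the range of $Q^+$ all additional photons together carry energy at most $|\De|$.

The only proof known to us is the original one. There the convergence of (\ref{detectors}) is obtained by commuting the detectors with smooth functions of $H$. The commutators are estimated by the Helffer--Sj\"ostrand formula and pseudodifferential expansions. Invariance of the limits under time translations is shown separately. The operator $Q^+$ is then analysed by means of an energy-transfer lemma, based on Arveson's spectral theory, and a decomposition of the soft photons into thin energy shells.

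Two observations allow us to dispense with all these steps. First, the vectors in question are bounded, uniformly in time, in the graph norm of every power of the photon energy. By the Cauchy--Schwarz inequality, an error which vanishes in norm then vanishes in all these graph norms. The detectors can thus be applied directly to the free approximants of a scattering state, and no energy cut-off has to be commuted through them. Second, the wave operator diagonalizes all the factors of $Q^+$ at once. The theorem becomes the statement that a certain integer-valued function never exceeds one.

Several ingredients are taken from earlier work. The energy balance behind the theorem, the commutation of detectors through creation operators, and the use of asymptotic velocities in the Fock components of a dressed electron come from \cite{Dy11}. That detectors act on scattering states as number operators goes back to \cite{AH67}. The isometric wave operator is the one used, with an infrared cut-off, by Fr\"ohlich, Griesemer and Schlein \cite{FGS04}. Bounds on powers of the photon energy and the existence of scattering states are quoted in \cite{Dy11} as adaptations of results of \cite{FGS01,GZ09}. We prove what we need of these two facts as well, so that only the spectral assumption of Section~\ref{Preliminaries} and textbook material enter the argument.

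Section~\ref{Preliminaries} describes the model and the norms just mentioned. In Section~\ref{Counters} we compute the detectors in terms of the wave operator, and in Section~\ref{Cross} we prove the theorem. Section~\ref{Outlook} comments on its scope. The asymptotic relations used in Section~\ref{Counters} are verified in Appendix~\ref{AppA}. Appendix~\ref{AppB} constructs the scattering states and can be skipped by a reader who takes their existence from the literature.

\section{Preliminaries}\label{Preliminaries}

Let $\mfh=L^2(\real^3,dk)$, let $\Gamma(\mfh)$ be the symmetric Fock space with vacuum $\Omega$, and set $\om(k)=|k|$, $y=i\nabla_k$. On $\hil=L^2(\real^3,dp)\otimes\Gamma(\mfh)$, with $x=i\nabla_p$, the energy and momentum operators are
\[
H=H_0+V,\quad H_0=\frac{p^2}{2M}+\dGa(\om),\quad V=a^*(G_x)+a(G_x),\quad P=p+\dGa(k).
\]
Here $G_x(k)=\kappa(k)\e^{-ikx}$ and $\kappa=\lambda\hat\rho/\sqrt{2\om}$, with $\lambda\in\real$ and $0\le\hat\rho\in C_0^\infty(\real^3)$. The operator $H$ is self-adjoint on $D(H_0)$, is bounded below and commutes with $P$. If $\xi\mapsto E(\xi)$ denotes the lower boundary of the joint spectrum, the dressed electron states of energy at most $\Sigma$ form the space
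\[
\hil_\des=\one_{(-\infty,\Sigma]}(H)\one_{\{0\}}(H-E(P))\hil .
\]

\medskip\noindent
{\bf Standing assumption.} \emph{The set $B=\{\xi\,|\,E(\xi)\le\Sigma\}$ is compact, $E$ is smooth near $B$, and on $B$ the map $\nabla E$ is injective and satisfies $|\nabla E|<1$.}

\medskip\noindent
This is the regime of $\lambda$ and $\Sigma$ in which the theorem is formulated in \cite{Dy11}; see Lemma~2.1 and Proposition~3.2 there. It is realized for small coupling and suitable $\Sigma>\inf\sigma(H)$ by \cite{AH12}. Every $\Psi\in\hil_\des$ satisfies
\[
\Psi=\one_B(P)\Psi,\qquad \Psi_t:=\e^{-itH}\Psi=\e^{-itE(P)}\Psi .
\]
Only the values of $E$ near $B$ will matter, so we replace it from now on by a real function in $C_0^\infty(\real^3)$ with the same values there.

Let $\hc$ be the space of compactly supported $h\in\mfh$ for which $\|h\|_\om:=\|(1+\om^{-1})^{1/2}h\|$ is finite. (It is called $L^{2,\om}_{\mathrm c}(\real^3)$ in \cite{Dy11}.) We write $h_t=\e^{-it\om}h$, and $a^\#$ stands for $a$ or $a^*$. Throughout, $f,g,\chi\in C_0^\infty(\real^3)$, the functions $g,\chi$ are real, $0\notin\supp g$, and
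\begin{equation}\label{chi}
\chi=1\ \text{ on the unit sphere},\qquad \chi=0\ \text{ on }\nabla E(B).
\end{equation}
This includes the functions $\chi$ used to define $Q^+$ in \cite{Dy11}. We abbreviate $b_t=g(k)\chi(y/t)g(k)$. Finally, for $s\ge0$ we put
\[
K=1+\dGa(\om),\qquad \hil_s=D(K^s),\qquad \|\Phi\|_s=\|K^s\Phi\|.
\]

\begin{lemma}\label{bounds}
Let $s\ge 0$.
\begin{enumerate}
\item[(a)] If $h\in\hc$ is supported in $\{|k|\le\Lambda\}$, then $\|a^\#(h)\Phi\|_s\le(1+\Lambda)^s\|h\|_\om\|\Phi\|_{s+1/2}$.
\item[(b)] If $b$ is a bounded operator on $\mfh$, then $\|\dGa(gbg)\Phi\|_s\le C_{g,s}\|b\|\,\|\Phi\|_{s+1}$.
\item[(c)] Every projection $\Pi=\one_{(-\infty,r]}(H)$, $r\in\real$, is bounded from $\hil$ to $\hil_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The case $s=0$ is the standard bound on creation and annihilation operators. Adding or removing a photon of energy at most $\Lambda$ multiplies $K$ by at most $1+\Lambda$. Hence $|K^sa^\#(h)\Phi|\le(1+\Lambda)^sa^\#(|h|)|K^s\Phi|$ pointwise in the photon momenta, and the general case follows.

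(b) Write $\Gamma(\mfh)=\Gamma(L^2(Z))\otimes\Gamma(L^2(\real^3\setminus Z))$ with $Z=\supp g$, and let $N$ be the number operator of the first factor. On $Z$ the function $\om$ lies between two positive constants. We thus get equivalent norms on replacing $K$ by the multiplication operator $K'=1+N\otimes I+I\otimes\dGa(\om)$. Now $\dGa(gbg)$ acts on the first factor, commutes with $N$, and has norm at most $l\|gbg\|$ where $N=l$. So it commutes with $K'$, and $\|\dGa(gbg)\Phi\|\le\|gbg\|\,\|K'\Phi\|$.

(c) By (a), applied at fixed $x$, the operator $V:\hil_{s+1/2}\to\hil_s$ is bounded. Moreover, $H_0$ commutes with $K$, and $\|K^{1/2}(H_0+c)^{-1}\|\le c^{-1/2}$ for $c\ge1$. For large $c$ the series in
\[
(H+c)^{-1}=(H_0+c)^{-1}\sum_{j\ge0}\big(-V(H_0+c)^{-1}\big)^j
\]
therefore converges in the operator norms of both $\hil$ and $\hil_s$. Thus $(H+c)^{-1}:\hil_s\to\hil_{s+1}$ is bounded. Since $\Pi=(H+c)^{-1}\,\Pi\,\big((H+c)\Pi\big)$, the claim follows by induction over integer $s$.
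\end{proof}

We call a family of vectors $(\Phi_t)_{t\ge1}$ \emph{regular} if $\sup_t\|\Phi_t\|_s<\infty$ for every $s$. We write $\Phi_t\simeq\Phi'_t$ if both families are regular and $\|\Phi_t-\Phi'_t\|\to0$ as $t\to\infty$. By Lemma~\ref{bounds}(c), $\e^{-itH}\Phi$ is regular whenever $\Phi$ has bounded energy. The next lemma takes the place of the commutator estimates of \cite{Dy11}.

\begin{lemma}\label{transfer}
Let $A_t$ be one of $a^\#(h_t)$, $f(x/t)$, $\dGa(b_t)$, where $h\in\hc$. If $\Phi_t\simeq\Phi_t'$, then $A_t\Phi_t\simeq A_t\Phi'_t$.
\end{lemma}

\begin{proof}
The maps $A_t:\hil_{s+1}\to\hil_s$ are bounded uniformly in $t$, so they preserve regularity. For $r_t=\Phi_t-\Phi'_t$ we have $\|A_tr_t\|^2\le C\|Kr_t\|^2\le C\|r_t\|\,\|K^2r_t\|\to0$.
\end{proof}

Free photons together with a dressed electron are described by
\[
\wt\hil=\Gamma(\mfh)\otimes\hil_\des,\qquad \wt H=\dGa(\om)\otimes I+I\otimes E(P).
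\]
On this space $a^\#$ and $\dGa$ always refer to the first factor and $P$ to the second. Let $\D$ be the dense subspace spanned by the vectors
\begin{equation}\label{product}
u=a^*(h_1)\cdots a^*(h_m)\Omega\otimes\Psi,\qquad m\ge0,\quad h_j\in\hc,\quad\Psi\in\hil_\des .
\end{equation}
The formula $J_tu=a^*(h_{1,t})\cdots a^*(h_{m,t})\Psi_t$ is multilinear and symmetric in the $h_j$, so it defines linear maps $J_t:\D\to\hil$. The families $J_tu$ are regular by Lemma~\ref{bounds}, and
\begin{equation}\label{J}
a^*(h_t)J_t=J_ta^*(h),\qquad J_{t+s}=J_t\e^{-is\wt H}.
\end{equation}

\begin{proposition}\label{existence}
The limit $Wu=\lim_{t\to\infty}\e^{itH}J_tu$ exists for every $u\in\D$.
\end{proposition}

This is the familiar existence of scattering states (cf.\ \cite{FGS01,GZ09}). A proof is included in Appendix~\ref{AppB}.

\section{Particle detectors}\label{Counters}

We first describe the action of annihilation operators and detectors on the approximants $J_tu$. All three relations below have the same origin: a dressed electron and the photons bound to it move with velocity $\nabla E(P)$, whereas free photons move with speed one. The proof is in Appendix~\ref{AppA}.

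\begin{proposition}\label{relations}
For $u\in\D$ and $h\in\hc$,
\begin{align}
a(h_t)J_tu&\simeq J_t\,a(h)u,\label{rel-a}\\
f(x/t)J_tu&\simeq J_t\,f(\nabla E(P))u,\label{rel-f}\\
\dGa(b_t)J_tu&\simeq J_t\,\dGa(g^2)u.\label{rel-g}
\end{align}
\end{proposition}

Let $a_+^*(h)$, $C^+(f)$ and $C_g^+(\chi)$ denote the strong limits of $\e^{itH}a^*(h_t)\e^{-itH}$, $C_t(f)$ and $C_{g,t}(\chi)$ as $t\to\infty$, on the vectors where they exist.

\begin{proposition}\label{wave}
The map $W$ extends to an isometry of $\wt\hil$ into $\hil$, and $F(H)W=WF(\wt H)$ for all bounded Borel functions $F$. The three limits above exist on $W\D$, and for $u\in\D$, $h\in\hc$,
\begin{equation}\label{diag}
\begin{gathered}
a_+^*(h)Wu=Wa^*(h)u,\\
C^+(f)Wu=Wf(\nabla E(P))u,\qquad C_g^+(\chi)Wu=W\dGa(g^2)u.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{J}) and (\ref{rel-a}), for $u,u'\in\D$,
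\[
\langle Wa^*(h)u,Wu'\rangle=\lim_{t\to\infty}\langle J_tu,a(h_t)J_tu'\rangle=\langle Wu,Wa(h)u'\rangle .
\]
Since $W(\Omega\otimes\Psi)=\Psi$, induction on the total number of creation operators in the two vectors shows that $W$ preserves scalar products. The second identity in (\ref{J}) gives $\e^{-isH}W=W\e^{-is\wt H}$, and hence $F(H)W=WF(\wt H)$.

Every $u\in\D$ has bounded energy with respect to $\wt H$, so $Wu$ has bounded energy with respect to $H$. Therefore
\[
\e^{-itH}Wu\simeq J_tu .
\]
By Lemma~\ref{transfer} we may apply $a^*(h_t)$, $f(x/t)$ or $\dGa(b_t)$ to both sides. Using (\ref{J}), (\ref{rel-f}) or (\ref{rel-g}) on the right and multiplying by $\e^{itH}$, we obtain (\ref{diag}).
\end{proof}

In particular, $W$ maps the vector (\ref{product}) to $a_+^*(h_1)\cdots a_+^*(h_m)\Psi$. Thus $\hil_0^+:=W\D$ and its closure $\hil^+=W\wt\hil$ are the spaces of scattering states of \cite{Dy11}, and $W:\wt\hil\to\hil^+$ is unitary.

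\section{Inclusive collision cross-sections}\label{Cross}

Let $S^+\subset B$ and $R^+\subset\real^3\setminus\{0\}$ be compact. Following \cite{Dy11}, take uniformly bounded families $f_\varepsilon$, $g_\varepsilon$ of functions as above such that, pointwise as $\varepsilon\to0$, we have $f_\varepsilon\circ\nabla E\to\one_{S^+}$ on $B$ and $g_\varepsilon\to\one_{R^+}$. The first family exists because $\nabla E$ is injective on $B$. The detectors $C^+_{S^+}$ and $C^+_{R^+}$ are the strong limits of $C^+(f_\varepsilon)$ and $C^+_{g_\varepsilon}(\chi)$ on $\hil_0^+$. By (\ref{diag}) and dominated convergence these limits exist, and
\begin{equation}\label{sharp}
C^+_{S^+}Wu=W\one_{S^+}(P)u,\qquad C^+_{R^+}Wu=W\dGa(\one_{R^+})u,\qquad u\in\D .
\end{equation}
Both operators preserve $\hil_0^+$. Given $S^+,R_1^+,\ldots,R_n^+$, we set
\[
\De=\{\,E(\xi)+|k_1|+\cdots+|k_n|\ |\ \xi\in S^+,\ k_j\in R_j^+\,\},\qquad |\De|=\sup\De-\inf\De .
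\]
We can now prove \cite[Theorem~4.1]{Dy11}, together with an exact formula for the range.

\begin{theorem}\label{main}
Let $S^+\subset B$ be compact. Let $R_1^+,\ldots,R_n^+$ be pairwise disjoint compact sets on which $|k|>|\De|$. Then
\[
Q^+=\one_\De(H)C^+_{R_1^+}\cdots C^+_{R_n^+}C^+_{S^+}
\]
extends from $\hil_0^+$ to an orthogonal projection on $\hil^+$. Its range lies in the closed span $\mathcal K$ of the vectors
\begin{equation}\label{span}
a_+^*(h_1)\cdots a_+^*(h_n)\,a_+^*(h'_{n+1})\cdots a_+^*(h'_m)\Psi,
\end{equation}
where $m\ge n$, $\Psi\in\one_{S^+}(P)\hil_\des$, and $h_i,h_j'\in\hc$ satisfy
\[
\supp h_i\subset R_i^+,\qquad \supp h_j'\subset\{|k|\le\delta_j\},\qquad \delta_{n+1}+\cdots+\delta_m\le|\De| .
\]
More precisely, $\Ran Q^+=\one_\De(H)\mathcal K$.
\end{theorem}

\begin{proof}
The $m$-photon sector of $\wt\hil$ consists of the symmetric square-integrable functions of $k_1,\ldots,k_m$ with values in $\hil_\des$. By (\ref{sharp}) and Proposition~\ref{wave}, $Q^+W=W\wt Q$ on $\D$, where $\wt Q$ acts on this sector as $q(P;k_1,\ldots,k_m)$ with
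\[
q(\xi;k_1,\ldots,k_m)=\one_\De\Big(E(\xi)+\sum_{i=1}^m|k_i|\Big)\,\one_{S^+}(\xi)\prod_{j=1}^n\#\{\,i\,|\,k_i\in R_j^+\}.
\]
Consider a point where $q\ne0$. Then $\xi\in S^+$, and each of the disjoint sets $R_j^+$ contains one of the momenta. So $m\ge n$, and after a permutation $k_j\in R_j^+$ for $j\le n$. Both $E(\xi)+\sum_{i\le n}|k_i|$ and $E(\xi)+\sum_{i\le m}|k_i|$ belong to $\De$, so they differ by at most $|\De|$. Thus $(k_1,\ldots,k_m)$ lies in
\[
A_m=R_1^+\times\cdots\times R_n^+\times\big\{\,|k_{n+1}|+\cdots+|k_m|\le|\De|\,\big\}.
\]
On $A_m$ none of $k_{n+1},\ldots,k_m$ is large enough to belong to any $R_j^+$. Hence every counting factor equals one, and $q=1$. So $q$ is a characteristic function, and $\wt Q$ is an orthogonal projection. As $W$ is unitary, the first claim follows.

Let $\mathcal L$ consist of those $u\in\Gamma(\mfh)\otimes\one_{S^+}(P)\hil_\des$ whose $m$-photon component vanishes outside the permutations of $A_m$, for every $m$. Here $A_m=\emptyset$ for $m<n$. We have just seen that $\Ran\wt Q\subset\mathcal L$ and that $\wt Q=\one_\De(\wt H)$ on $\mathcal L$. Hence
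\[
\Ran\wt Q=\one_\De(\wt H)\mathcal L\subset\mathcal L,
\]
and it remains to show that $W\mathcal L=\mathcal K$. The preimages under $W$ of the vectors (\ref{span}) belong to $\mathcal L$. If $u\in\mathcal L$ is orthogonal to all of them, then its $m$-photon component vanishes almost everywhere on each box
\[
R_1^+\times\cdots\times R_n^+\times\prod_{j=n+1}^m\{|k_j|\le\delta_j\},\qquad \sum_{j=n+1}^m\delta_j\le|\De|,
\]
because products of bounded functions are total in $L^2$ of a box. The countably many boxes with rational $\delta_j$ cover $A_m$ except, when $m>n$, for the null set $\sum_{j>n}|k_j|=|\De|$. By symmetry, $u=0$.
\end{proof}

\begin{remark}
In \cite{Dy11} the range is said to be spanned by vectors of the form (\ref{span}), and what is proved there is the inclusion $\Ran Q^+\subset\mathcal K$. Equality fails in general, since a soft photon can raise the total energy above $\sup\De$.

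If the boundary of $\De$ has Lebesgue measure zero, for instance if $\De$ is an interval, then the spanning vectors can even be chosen inside $\Ran Q^+$. For $m=n$ all vectors (\ref{span}) lie there. For $m>n$ consider the points of $S^+\times A_m$ with $\sum_{j>n}|k_j|<|\De|$ and total energy in the interior of $\De$. They form a relatively open set, hence a countable union of products of compact sets in the variables $\xi,k_1,\ldots,k_m$. For each $\xi$, the other points of $S^+\times A_m$ with $q=1$ form a null set. The last step of the proof now applies with these products as boxes.

This refinement does require a condition on $\De$. Take $n=0$ and $S^+$ such that $\De=E(S^+)$ is nowhere dense and $\one_{S^+}(P)\hil_\des\neq\{0\}$. The spectrum of $E(P)$ on $\hil_\des$ is absolutely continuous, so $\De$ has positive measure and $\Ran Q^+$ contains states with one photon. But it contains no non-zero vector (\ref{span}) with $m\geq1$. Indeed, the energy distribution of such a vector is a convolution of two absolutely continuous measures, so its support contains an interval.
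\end{remark}

\section{Conclusion and outlook}\label{Outlook}

We have shown that $Q^+$ is the joint spectral projection of the outgoing momenta onto an explicit set of configurations. The same proof, with $t\to-\infty$, gives the incoming projections $Q^-$. It uses neither an infrared cut-off nor asymptotic completeness. Nor does it need the bound on the velocity $p/M$ of the bare electron assumed in \cite[Lemma~2.1(d)]{Dy11}.

Like the original theorem, the result has content only if $\hil_\des\ne\{0\}$. In the infrared-singular case dressed states have to be replaced by infraparticle states, such as those of \cite{Pi05}. The counting argument of Section~\ref{Cross} would apply whenever the detectors and the energy can be written as the above functions of commuting asymptotic momenta. We do not address this question here.

\appendix

\section{Proof of Proposition~\ref{relations}}\label{AppA}

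We use the following standard fact (cf.\ \cite[Lemma~A.3]{Dy11}).

\begin{lemma}\label{velocity}
Let $\theta$ be a real continuous function on $\real^3\times\real^d$, $d\ge0$, which is differentiable almost everywhere. Let $\nabla$ be the gradient in the first variable and $X=i\nabla$. Then, for $F\in C_0^\infty(\real^3)$,
\[
\e^{it\theta}F(X/t)\e^{-it\theta}\to F(\nabla\theta)\qquad\text{strongly on $L^2(\real^{3+d})$ as $t\to\infty$.}
\]
\end{lemma}

\begin{proof}
For $z\in\real^3$ the operator $\e^{izX/t}$ is the translation by $z/t$ in the first variable. Hence
\[
\e^{it\theta}\e^{izX/t}\e^{-it\theta}=\e^{izX/t}\,\e^{it(\theta(\,\cdot\,+z/t)-\theta)}\to\e^{iz\nabla\theta}
\]
strongly, by dominated convergence. Now integrate against the Fourier transform of $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{relations}]
Lemma~\ref{velocity} with $\theta=\om$, together with (\ref{chi}), gives
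\begin{equation}\label{free}
\|(1-\chi(y/t))h_t\|\to0,\qquad h\in\mfh .
\end{equation}
Next take $\theta=E(p+k_1+\cdots+k_l)=E(P)$ on $L^2(\real^{3+3l})$. Its gradient in each of the variables $p,k_1,\ldots,k_l$ is $\nabla E(P)$. Using the variable $k_j$ and (\ref{chi}), we get
\begin{equation}\label{bound}
\|\chi(y_j/t)\e^{-itE(P)}\psi\|\to0\qquad\text{if }\psi=\one_B(P)\psi\in L^2(\real^{3+3l}).
\end{equation}
All families in (\ref{rel-a})--(\ref{rel-g}) are regular, so only norm convergence has to be checked. We use induction on the number $m$ of creation operators in (\ref{product}).

Let $m=0$, so that $J_tu=\Psi_t$ and the right-hand sides of (\ref{rel-a}) and (\ref{rel-g}) vanish. Let $\psi$ be the $l$-photon component of $\Psi\in\hil$ and $\psi_t=\e^{-itE(P)}\psi$. In each relation the contributions of different $l$ are orthogonal and bounded by $C\|K\psi\|$, uniformly in $t$. These bounds are square-summable in $l$, so it suffices to treat a single $l$. Then (\ref{rel-f}) is Lemma~\ref{velocity} for the variable $p$. For the other two relations we have
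\begin{align*}
\|a(h_t)\psi_t\|&\le\sqrt l\,\big(\|(1-\chi(y/t))h_t\|\,\|\psi\|+\|h\|\,\|\chi(y_1/t)\psi_t\|\big),\\
\|\dGa(b_t)\psi_t\|&\le\|g\|_\infty\sum_{j=1}^l\|\chi(y_j/t)\e^{-itE(P)}g(k_j)\psi\|,
\end{align*}
and both bounds tend to zero by (\ref{free}) and (\ref{bound}).

Suppose that the relations hold for $u$, and let $h'\in\hc$. The function
\[
b_th'_t-(g^2h')_t=g\,(\chi(y/t)-1)(gh')_t
\]
is supported in $\supp g$ and tends to zero in $\|\cdot\|_\om$ by (\ref{free}). Hence, by (\ref{J}) and Lemmas~\ref{bounds}(a) and~\ref{transfer},
\begin{align*}
\dGa(b_t)J_ta^*(h')u&=a^*(h'_t)\dGa(b_t)J_tu+a^*(b_th'_t)J_tu\\
&\simeq J_t\big(a^*(h')\dGa(g^2)+a^*(g^2h')\big)u=J_t\,\dGa(g^2)a^*(h')u .
\end{align*}
This is (\ref{rel-g}) for $a^*(h')u$. Relations (\ref{rel-a}) and (\ref{rel-f}) follow in the same way from the exact identities $[a(h_t),a^*(h'_t)]=\langle h,h'\rangle$ and $[f(x/t),a^*(h'_t)]=0$.
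\end{proof}

\section{Proof of Proposition~\ref{existence}}\label{AppB}

As in \cite{FGS01,GZ09}, we combine Cook's method with Huygens' principle. Since $\Psi$ is a dressed state, a propagation estimate is needed only for the explicit dynamics $\e^{-itE(P)}$. It is supplied by Lemma~\ref{cone} below. We set $w_t(x)=(1+||x|-t|)^{-5}$.

\begin{proof}[Proof of Proposition~\ref{existence}]
Let $u$ be as in (\ref{product}). By Lemma~\ref{bounds}(a), approximating the $h_j$ in $\|\cdot\|_\om$, with supports in a fixed ball, approximates $J_tu$ uniformly in $t$. So we may assume that $h_j\in C_0^\infty(\real^3\setminus\{0\})$. The vector $J_tu$ lies in $D(H)$, because it belongs to $\hil_2$, has bounded total momentum, and $|p|\le|P|+K$. From $[H,a^*(h)]=a^*(\om h)+\langle G_x,h\rangle$ we obtain
\begin{equation}\label{cook}
\frac{d}{dt}\e^{itH}J_tu=i\e^{itH}\sum_{j=1}^m\Big(\prod_{l\ne j}a^*(h_{l,t})\Big)\langle G_x,h_{j,t}\rangle\Psi_t .
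\end{equation}
The function $\langle G_x,h_{j,t}\rangle=\int dk\,\kappa(k)h_j(k)\e^{ikx-i|k|t}$ solves the wave equation with Schwartz initial data. For $t\ge1$, Kirchhoff's formula gives
\[
|\langle G_x,h_{j,t}\rangle|\le\frac Ct\int_{|z-x|=t}\frac{d\sigma(z)}{(1+|z|)^{8}}\le\frac{C'}t\,w_t(x).
\]
Here we used that $|z|\ge||x|-t|$ on the sphere, and that the integral of $(1+|z|)^{-3}$ over any sphere is bounded by a universal constant. By Lemma~\ref{bounds}(a), the norm of (\ref{cook}) is thus at most $Ct^{-1}\|w_t(x)\e^{-itE(P)}K^{m/2}\Psi\|$. This is integrable over $[1,\infty)$ by the Cauchy--Schwarz inequality and the following lemma.
\end{proof}

\begin{lemma}\label{cone}
If $\Phi=\one_B(P)\Phi\in\hil$, then $\int_1^\infty dt\,\|w_t(x)\e^{-itE(P)}\Phi\|^2\le C\|\Phi\|^2$.
\end{lemma}

\begin{proof}
We use the usual $TT^*$ argument. Choose $0<v<1$ and a real $\eta\in C_0^\infty(\real^3)$ such that $\eta=1$ on $B$ and $|\nabla E|<v$ on $\supp\eta$. Then
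\[
\eta(P)^2\e^{-i\tau E(P)}=\int dz\,D_\tau(z)\e^{-izP},\qquad D_\tau(z)=\int\frac{d\xi}{(2\pi)^{3}}\,\eta(\xi)^2\e^{iz\xi-i\tau E(\xi)} .
\]
The function $D_\tau(z)$ is bounded. For $|z|>v|\tau|$ the gradient of the phase has modulus at least $c|z|$ with $c>0$, so integration by parts gives $|D_\tau(z)|\le C(1+|z|)^{-5}$. For $|z|\le v|\tau|$ and $\tau=t-s$, the triangle inequality gives
\[
\big||x|-t\big|+\big||x-z|-s\big|\ge(1-v)|\tau|,
\]
so that $w_t(x)w_s(x-z)\le C(1+|\tau|)^{-5}$. Adding the two regions, we get
\[
\|w_t(x)\eta(P)^2\e^{-i(t-s)E(P)}w_s(x)\|\le\int dz\,|D_{t-s}(z)|\sup_xw_t(x)w_s(x-z)\le\frac C{(1+|t-s|)^2}.
\]
The operator on the left is the kernel of $TT^*$, where $T:\hil\to L^2([1,L];\hil)$ is defined by $(T\Phi)(t)=w_t(x)\eta(P)\e^{-itE(P)}\Phi$. By Young's inequality, $\|T\|$ is bounded independently of $L$. Since $\eta(P)\Phi=\Phi$, the claim follows as $L\to\infty$.
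\end{proof}

\begin{thebibliography}{BPS91}

\bibitem[AH12]{AH12} A.~Abdesselam and D.~Hasler: \emph{Analyticity of the ground state energy for massless Nelson models}. Commun. Math. Phys. \textbf{310} (2012), 511--536.

\bibitem[AH67]{AH67} H.~Araki and R.~Haag: \emph{Collision cross sections in terms of local observables}. Commun. Math. Phys. \textbf{4} (1967), 77--91.

\bibitem[BN37]{BN37} F.~Bloch and A.~Nordsieck: \emph{Note on the radiation field of the electron}. Phys. Rev. \textbf{52} (1937), 54--59.

\bibitem[BPS91]{BPS91} D.~Buchholz, M.~Porrmann and U.~Stein: \emph{Dirac versus Wigner: towards a universal particle concept in local quantum field theory}. Phys. Lett. B \textbf{267} (1991), 377--381.

\bibitem[Dy11]{Dy11} W.~Dybalski: \emph{Towards a construction of inclusive collision cross-sections in the massless Nelson model}. arXiv:1104.4265.

\bibitem[FGS01]{FGS01} J.~Fr\"ohlich, M.~Griesemer and B.~Schlein: \emph{Asymptotic electromagnetic fields in models of quantum-mechanical matter interacting with the quantized radiation field}. Adv. Math. \textbf{164} (2001), 349--398. arXiv:math-ph/0009033.

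\bibitem[FGS04]{FGS04} J.~Fr\"ohlich, M.~Griesemer and B.~Schlein: \emph{Asymptotic completeness for Compton scattering}. Commun. Math. Phys. \textbf{252} (2004), 415--476. arXiv:math-ph/0111032.

\bibitem[GZ09]{GZ09} M.~Griesemer and H.~Zenk: \emph{Asymptotic electromagnetic fields in non-relativistic QED: the problem of existence revisited}. arXiv:0809.1531.

\bibitem[Pi05]{Pi05} A.~Pizzo: \emph{Scattering of an infraparticle: the one particle sector in Nelson's massless model}. Ann. Henri Poincar\'e \textbf{6} (2005), 553--606.

\bibitem[YFS61]{YFS61} D.~R.~Yennie, S.~C.~Frautschi and H.~Suura: \emph{The infrared divergence phenomena and high-energy processes}. Ann. Phys. \textbf{13} (1961), 379--452.

\end{thebibliography}

\end{document}
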